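\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\def\N{\mathbb{N}}\def\R{\mathbb{R}}\def\P{\mathbb{P}}\def\E{\mathbb{E}}
\def\HH{\mathbb{H}}\def\B{\mathcal{B}}\def\LL{\mathcal{L}}\def\CC{\mathcal{C}}
\def\VV{\mathcal{V}}\def\GG{\mathcal{G}}
\def\TT{\mathscr{T}}\def\XX{\mathscr{X}}\def\YY{\mathscr{Y}}\def\ZZ{\mathscr{Z}}
\def\bt{\mathbf{t}}\def\dd{\,\mathrm{d}}\def\eps{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\Ind}[1]{\mathbf{1}_{\{#1\}}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Explicit threshold and optimal limit theorems for the
growth-fragmentation-isolation process}
\author{Claude}
\date{Autonomous unpublished manuscript}

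\begin{document}
\maketitle

\begin{abstract}
We study the contact tracing model of Bansaye, Gu and Yuan, in which recursive
trees grow, lose edges and get isolated. We determine its phase transition
exactly: survival is possible if and only if an explicit integral $R$ exceeds
$1$, and the mean outbreak size is $1/(1-R)$ when $R<1$. The Malthusian exponent
is the largest real zero of an explicit analytic function, and the limiting size
distribution is a mixture of geometric laws, whose tail we compute. We deduce
necessary and sufficient conditions on a test function for the law of large
numbers, almost surely and in every $L^p$, $1\le p<\infty$. We also characterize
the parameters for which the central limit theorem holds. It holds near the
critical surface and fails, because of oscillations, for large infection rates.
\end{abstract}

\section{Introduction}

A uniform random recursive tree (RRT) from which a uniform edge is deleted falls
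into two pieces which, given their sizes, are independent RRTs. This splitting
property goes back to Meir and Moon \cite{MM}. Bansaye, Gu and Yuan \cite{BGY}
used it to analyse an epidemic in which the record of each contact is eventually
lost and a positive test isolates all traceable individuals. They proved that a
Malthusian exponent $\lambda$ exists and that its sign decides survival, and they
obtained a law of large numbers for test functions of polynomial growth. Their
eigenelements come from an abstract ergodic theorem. The critical surface is
located between two explicit bounds, and $\lambda$ is evaluated numerically.

Two later works are closest to ours. Gu, Shen and Zhang \cite{GSZ} extended the
Perron--Frobenius theorem of \cite{BGY} to more general growth rules, with a law
of large numbers for functions dominated by the right eigenvector. The
eigenelements remain implicit there. Bertoin \cite{Ber} solved a variant in which
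a contact can only be lost at the time of infection. In his model clusters never
fragment, their size at a given age is geometric, and Nerman's theorem \cite{Ner}
covers test functions of small enough exponential growth. For general branching
processes, strong laws for functions dominated by a Lyapunov function are given
in \cite{BBC}, and central limit theorems under spectral hypotheses in
\cite{CZ,DH,IKM}. Bertoin points out that such hypotheses seem hard to check even
in his model.

We show that the model with fragmentation is also solvable, and we use the
solution to put the limit theorems of \cite{BGY} in optimal form. Two
observations are at the origin of this. First, partial summation links the
generator of the whole system to that of the cluster containing the root. Second,
the mean dynamics preserves mixtures of geometric laws, in spite of
fragmentation. The latter extends the computation of \cite{Ber}. The idea of
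following an individual and its traceable descendants as a function of its age is
classical in contact tracing, see \cite{MKD}.

\bigskip

We now define the growth-fragmentation-isolation (GFI) process. Fix
$\beta,\theta,\gamma>0$ and start from one active vertex. A \emph{cluster} is a
connected component of the current forest. The following events occur
independently.
\begin{itemize}
\item \emph{Growth}: each active vertex receives a new active child at rate $\beta$.
\item \emph{Fragmentation}: each edge of an active cluster is deleted at rate $\gamma$.
\item \emph{Isolation}: each active vertex is detected at rate $\theta$, and its
whole cluster is then frozen forever.
\end{itemize}
We write $\XX_t$ and $\YY_t$ for the collections of active and isolated clusters
at time $t$, and $\tau=\inf\{t:\XX_t=\emptyset\}$. Survival is the event
$\{\tau=\infty\}$. Ordering its vertices by birth time makes each cluster an
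element of the set $\TT$ of finite recursive trees, which has $(n-1)!$ elements
of size $n$.

We address three questions. Where exactly is the phase transition? For which
observables does the law of large numbers hold? When are the fluctuations around
it Gaussian?

\section{Main results}

All our formulas are built from the decreasing function
\[
w(x)=\beta-\theta(x-1)-\gamma\log x,\qquad x\ge1 .
\]
Let $m_*\in(1,1+\beta/\theta)$ be its zero, and set $q_*=1-1/m_*$ and
$\kappa=\gamma+\theta m_*$. The Malthusian exponent is
$\lambda=\lim_t t^{-1}\log\E|\XX_t|$.

\begin{theorem}[Epidemic threshold]\label{thm:R}
The number
\begin{equation}\label{eq:R}
R=\int_1^{m_*}\exp\Big(\gamma\int_1^x\frac{\dd y}{y\,w(y)}\Big)\frac{\dd x}{x^2}
\end{equation}
is finite, and $\lambda$ has the sign of $R-1$. In particular,
$\P[\tau=\infty]>0$ if and only if $R>1$. The expected number of individuals ever
infected is $1/(1-R)$ if $R<1$, and is infinite otherwise.
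\end{theorem}

To describe $\lambda$ itself, let $m$ solve $m'=m\,w(m)$ with $m(0)=1$. Thus $m$
is the inverse function of $x\mapsto\int_1^x\dd y/(yw(y))$. For $a\ge0$ and
$n\ge1$ put
\[
q(a)=1-\frac1{m(a)},\qquad
u(a)=\exp\Big(-\theta\int_0^am(s)\dd s\Big),\qquad
G_a(n)=(1-q(a))\,q(a)^{n-1}.
\]
So $G_a$ is the geometric law with mean $m(a)$, and $G_0=\delta_1$. For $z$ in
the half-plane $\HH=\{\Re z>-\theta m_*\}$ and $0\le a\le r$, define
\[
J_z(a,r)=\int_a^r\frac{e^{-z(r-s)-\gamma s}}{m(s)}\dd s,\qquad
K_z(a,r)=\beta\gamma\, m(r)u(r)J_z(a,r),
\]
\begin{equation}\label{eq:v}
v_z(a)=1+\sum_{k\ge1}(-1)^k\int_{a=r_0<r_1<\dots<r_k}
\prod_{i=1}^kK_z(r_{i-1},r_i)\dd r_1\cdots\dd r_k,\qquad D(z)=v_z(0).
\end{equation}
We will see that this series converges as fast as an exponential series. Let
$\pi$ be the left Perron eigenvector of \cite{BGY}. When $\lambda>0$, it is the
limiting distribution of the sizes of active clusters.

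\begin{theorem}[Malthusian exponent and size distribution]\label{thm:eigen}
The function $D$ is analytic on $\HH$. We have $\lambda\in\HH$, $\lambda$ is a
simple zero of $D$, and every other zero has real part smaller than $\lambda$.
Moreover $v_\lambda$ increases from $0$ to $1$, and there are constants $c,c'>0$
such that
\begin{equation}\label{eq:pi}
\pi(n)=c\int_0^\infty e^{-\lambda a}u(a)v_\lambda(a)G_a(n)\dd a,\qquad
\pi(n)\underset{n\to\infty}{\sim}c'\,n^{-\alpha}q_*^{\,n},\qquad
\alpha:=\frac{\lambda+\theta m_*}{\kappa}.
\end{equation}
\end{theorem}

We turn to the law of large numbers and assume $\lambda>0$. The letter $\ZZ$
stands for either $\XX$ or $\YY$, and $\br{\ZZ_t,f}=\sum_{\CC\in\ZZ_t}f(\CC)$. Set
\[
\pi_\XX(n)=\pi(n),\qquad \pi_\YY(n)=\frac\theta\lambda\,n\pi(n),\qquad
\Pi_\ZZ(\bt)=\frac{\pi_\ZZ(|\bt|)}{(|\bt|-1)!}\quad(\bt\in\TT).
\]
By \cite{BGY}, there is a random variable $W\ge0$, with
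$\{W>0\}=\{\tau=\infty\}$ a.s., such that
\begin{equation}\label{eq:LLN}
e^{-\lambda t}\br{\ZZ_t,f}\xrightarrow{t\to\infty}W\br{\Pi_\ZZ,f}
\end{equation}
almost surely whenever $|f(\bt)|$ is bounded by a polynomial in $|\bt|$. The next
theorem gives the exact range of validity of \eqref{eq:LLN}.

\begin{theorem}[Optimal law of large numbers]\label{thm:LLN}
Assume $R>1$. Let $\ZZ\in\{\XX,\YY\}$ and $f:\TT\to\R$.
\begin{itemize}
\item[(i)] If $\sum_{\bt}\Pi_\XX(\bt)\,|\bt|\,|f(\bt)|<\infty$, then
\eqref{eq:LLN} holds almost surely. Otherwise,
\[
\limsup_{t\to\infty} e^{-\lambda t}|\br{\ZZ_t,f}|=\infty
\qquad\text{a.s.\ on }\{\tau=\infty\}.
\]
\item[(ii)] For $f\ge0$, $e^{-\lambda t}\br{\ZZ_t,f}$ converges in $L^1$ if and
only if $\br{\Pi_\ZZ,f}<\infty$.
\item[(iii)] For $f\ge0$ and $1<p<\infty$, it converges in $L^p$ if and only if
\begin{equation}\label{eq:Lp}
\sum_{|\bt|\le N}\Pi_\ZZ(\bt)f(\bt)^p=o\big(N^{(p-1)\lambda/\kappa}\big)
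\qquad\text{as }N\to\infty .
\end{equation}
\end{itemize}
In (ii) and (iii) the limit is that of \eqref{eq:LLN}.
\end{theorem}

For active clusters, integrability against the limit law is therefore not enough
for the strong law. For instance, with $f(\bt)=|\bt|^sq_*^{-|\bt|}$, convergence
holds in $L^1$ exactly when $s<\alpha-1$, and almost surely exactly when
$s<\alpha-2$.

\bigskip

Finally we consider fluctuations. Let $X_t=\sum_{\CC\in\XX_t}\delta_{|\CC|}$, and
let $\B$ be the space of functions on $\N_+=\{1,2,\dots\}$ with at most
polynomial growth. We say that \emph{the central limit theorem holds} if, for
every real $f\in\B$,
\[
\sqrt{|\XX_t|}\,\Big(\frac{\br{X_t,f}}{|\XX_t|}-\br{\pi,f}\Big)
\]
converges in law under $\P[\,\cdot\,|\,\tau=\infty]$ to a centered Gaussian variable.

\begin{theorem}[Fluctuations]\label{thm:CLT}
Assume $R>1$. The central limit theorem holds if and only if $\lambda$ is the
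only zero of $D$ in $\{\Re z\ge\lambda/2\}$. If $z\ne\lambda$ is a zero with
$\Re z>\lambda/2$, there is a complex $f\in\B$ with $\br{\pi,f}=0$ such that
$e^{-zt}\br{X_t,f}$ converges a.s.\ and in $L^2$ to a variable with nonzero mean.
\end{theorem}

The role of $\lambda/2$ is classical \cite{Ath,CZ,DH,IKM}. What is specific to
the model is the identification of the spectrum with the zeros of $D$, which lets
us prove that both regimes occur.

\begin{theorem}[Existence of both regimes]\label{thm:regimes}
\begin{itemize}
\item[(i)] The central limit theorem holds for all supercritical parameters in a
neighborhood of the critical surface $\{R=1\}$.
\item[(ii)] Fix $\gamma>\theta$ and let $\beta\to\infty$. Then
$\lambda\sim\log(\gamma/\theta)\,\beta/\log\beta$. For every complex solution
$\zeta$ of $e^\zeta=\gamma/\theta$, the function $D$ has a zero
$z\sim\zeta\beta/\log\beta$. In particular there are non-real zeros with
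$\Re z/\lambda\to1$, and the central limit theorem fails for large $\beta$.
\end{itemize}
\end{theorem}

Section~\ref{sec:pre} collects the results of \cite{BGY} that we use and computes
the law of the root cluster. Theorems~\ref{thm:R} and~\ref{thm:eigen} are proved
in Section~\ref{sec:root}, Theorem~\ref{thm:LLN} in Section~\ref{sec:LLN}, and
Theorems~\ref{thm:CLT} and~\ref{thm:regimes} in Section~\ref{sec:CLT}.
Section~\ref{sec:comp} contains some consequences and open questions.

\section{Preliminaries}\label{sec:pre}

Positive constants $c,C$ may change from line to line and never depend on time or
on cluster sizes. We write $[x^p]$ for the function $n\mapsto n^p$, $\B_p$ for
the Banach space with norm $\|f\|_{\B_p}=\sup_n|f(n)|/n^p$, and $T_n$ for an RRT
of size $n$. We set $b_j=1/(j(j+1))$.

\subsection{Known results}

The following facts are taken from \cite{BGY}, with the numbering of the arXiv
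version.
\begin{itemize}
\item[(F1)] (Propositions 3.1 and 3.2.) Given their genealogical labels and
sizes, the clusters at time $t$ are independent RRTs. The sizes form a Markov
branching process. An active cluster of size $n$ grows by one at rate $\beta n$
and is isolated at rate $\theta n$. At rate $\gamma nb_j$, $1\le j<n$, it splits
into a first child of size $n-j$, which contains the root, and a second child of
size $j$.
\item[(F2)] (Lemma 4.1 and its proof.) The formula
$M_tf(n)=\E_{\delta_n}\br{X_t,f}$ defines a semigroup on $\B$, and
$\frac{\mathrm d}{\mathrm dt}M_tf=M_t\LL f$ pointwise, where $\LL=Q+A$ with
\begin{align*}
Qf(n)&=\beta n(f(n+1)-f(n))-\theta nf(n)+\gamma n\sum_{j<n}b_j(f(n-j)-f(n)),\\
Af(n)&=\gamma n\sum_{j<n}b_jf(j).
\end{align*}
For $p\ge1$ we have $\LL[x^p]\le C[x^p]-\theta[x^{p+1}]$ and
$M_t[x^p]\le e^{Ct}[x^p]$.
\item[(F3)] (Proposition 4.1.) There are a positive probability vector $\pi$ with
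all moments finite and a function $h$ with $c\le h\le C$ such that
$\pi M_t=e^{\lambda t}\pi$, $M_th=e^{\lambda t}h$ and $\br{\pi,h}=1$. For some
$\omega>0$, $|e^{-\lambda t}M_t(n,k)-h(n)\pi(k)|\le Cne^{-\omega t}$.
\item[(F4)] (Theorems 2.1--2.3 and Corollary 1.) Survival has positive
probability if and only if $\lambda>0$. In that case \eqref{eq:LLN} holds a.s.\
for $f$ of polynomial growth, and also in $L^2$ if $f$ depends only on the size.
\end{itemize}
The semigroup property gives $\frac{\mathrm d}{\mathrm dt}M_tf=\LL M_tf$ as well.
Also $\LL h=\lambda h$, and $\br{\pi,\LL f}=\lambda\br{\pi,f}$ for $f\in\B$. From
(F3) we get
\begin{equation}\label{eq:basic}
M_t(1,n)\le\frac{e^{\lambda t}\pi(n)}{\pi(1)},\qquad M_t1\le Ce^{\lambda t},\qquad
M_t(1,1)\wedge M_t(1,2)\ge ce^{\lambda t}\ \text{ for }t\ge1 .
\end{equation}
The equation $\LL f(n)=zf(n)$ expresses $f(n+1)$ in terms of $f(1),\dots,f(n)$.
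Hence \emph{a solution of $\LL f=zf$ is determined by $f(1)$}. In particular, $h$
is computed recursively once $\lambda$ is known.

\subsection{The root cluster and geometric laws}

\begin{lemma}\label{lem:flow}
We have $q'(a)=\beta e^{-\gamma a}u(a)/m(a)$. There are $c_0,c_1>0$ such that
\[
u(a)\sim c_0e^{-\theta m_*a},\qquad \log(q_*/q(a))\sim c_1e^{-\kappa a}
\qquad(a\to\infty).
\]
Consequently $q(a)\le q_*\exp(-ce^{-\kappa a})$ for $a\ge0$, and
$q(a)\ge q_*\exp(-Ce^{-\kappa a})$ for $a\ge1$.
\end{lemma}

\begin{proof}
The function $m$ increases from $1$ to $m_*$, and
$(w\circ m)'=-(\theta m+\gamma)\,w\circ m$. Hence
$w(m(a))=\beta e^{-\gamma a}u(a)$, and $q'=w(m)/m$ has the stated form. Since
$w'\le-\theta$, we have $\theta(m_*-m(a))\le w(m(a))\le\beta e^{-\gamma a}$. So
$m_*-m$ is integrable, which gives the asymptotics of $u$. Integrating $q'$ over
$[a,\infty)$ gives those of $q$.
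\end{proof}

The operator $Q$ generates the size of the cluster containing the root, killed at
isolation. Let $(P_t)$ be the corresponding sub-Markovian semigroup.

\begin{lemma}\label{lem:geo}
For $a,t\ge0$,
\[
G_aQ=\partial_aG_a-\theta m(a)G_a,\qquad
G_aA=\gamma m(a)\int_0^aq'(s)G_s\dd s,\qquad
G_aP_t=\frac{u(a+t)}{u(a)}G_{a+t}.
\]
In particular, $P_t(1,n)=u(t)G_t(n)$.
\end{lemma}

\begin{proof}
By continuity we may take $a>0$ in the first two identities. Write $m=m(a)$ and
$q=q(a)$. We use
\begin{equation}\label{eq:series}
\sum_{j\ge1}\frac{(1-1/x)^j}{j}=\log x,\qquad
\sum_{j\ge1}b_j(1-1/x)^j=1-\frac{\log x}{x-1}\qquad(x>1).
\end{equation}
Since $(n+j)b_j=(n-1)b_j+1/j$ and $1/q-1=1/(m-1)$,
\begin{align*}
\frac{(G_aQ)(n)}{G_a(n)}
&=\beta\Big(\frac{n-1}q-n\Big)-\theta n-\gamma(n-1)+\gamma\sum_{j\ge1}(n+j)b_jq^j\\
&=(n-1)\frac{w(m)}{m-1}-w(m)-\theta m=\partial_a\log G_a(n)-\theta m .
\end{align*}
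Next,
\[
(G_aA)(j)=\gamma b_j\sum_{n>j}nG_a(n)=\gamma b_jq^j(j+m)
=\gamma m\int_0^q(1-y)y^{j-1}\dd y,
\]
and we substitute $y=q(s)$. Finally, let $f$ be bounded. By the first identity
and the backward equation, $s\mapsto u(a+s)\br{G_{a+s},P_{t-s}f}$ is constant on
$[0,t]$. Termwise differentiation is allowed because $|QP_sf(n)|\le Cn$ and
$q\le q_*<1$.
\end{proof}

\section{Reproduction number and Perron's root}\label{sec:root}

\subsection{Proof of Theorem~\ref{thm:R}}

\begin{lemma}\label{lem:sum}
Let $g:\N_+\to\R$ and $\varphi(n)=\sum_{k\le n}g(k)$. Then
\[
\frac{\LL\varphi(n)}{n}=\beta g(1)+\sum_{k\le n}\frac{Qg(k)}{k}.
\]
\end{lemma}

\begin{proof}
The left side equals
\begin{equation}\label{eq:Lphi}
\beta g(n+1)-\theta\varphi(n)
+\gamma\sum_{j<n}b_j\big(\varphi(j)+\varphi(n-j)-\varphi(n)\big).
\end{equation}
For $n=1$ this is $\beta g(2)-\theta g(1)=\beta g(1)+Qg(1)$. For $n\ge2$, its
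increment from $n-1$ to $n$ is
\[
\beta(g(n+1)-g(n))-\theta g(n)+\gamma\sum_{j\le n-2}b_j(g(n-j)-g(n))
+\gamma b_{n-1}(g(1)-g(n)),
\]
which is $Qg(n)/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:R}]
From now on $g(n)=\int_0^\infty P_t(n,1)\dd t$, and $\varphi$ is its partial sum.
The killing rate is at least $\theta$, so $0<g\le1/\theta$ and $\varphi\in\B$.
Conditioning on the first jump gives $Qg=-\mathbf 1_{\{1\}}$. By
Lemmas~\ref{lem:flow} and~\ref{lem:geo} and the substitution $x=m(a)$,
\[
\beta g(1)=\beta\int_0^\infty\frac{u(a)}{m(a)}\dd a
=\int_0^\infty e^{\gamma a}q'(a)\dd a=R .
\]
Thus $R$ is the mean number of infections caused by the first individual while it
is alone in its cluster. Lemma~\ref{lem:sum} now gives
\begin{equation}\label{eq:key}
\LL\varphi=(R-1)[x].
\end{equation}
Pairing with $\pi$ yields $\lambda\br{\pi,\varphi}=(R-1)\br{\pi,[x]}$, so
$\lambda$ and $R-1$ have the same sign. The survival criterion follows from (F4).

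The expected number of infected individuals is
$1+\beta\int_0^\infty M_s[x](1)\dd s$. It is infinite for $\lambda\ge0$, by
\eqref{eq:basic}. For $\lambda<0$ we have $M_t\varphi(1)\to0$, and \eqref{eq:key}
gives $\varphi(1)=(1-R)\int_0^\infty M_s[x](1)\dd s$. As $\beta\varphi(1)=R$, the
expectation is $1+R/(1-R)=1/(1-R)$.
\end{proof}

\subsection{Left eigenvectors}

For real $x>-\theta m_*$, let $I(x)=\int_0^\infty K_x(0,r)\dd r$. Since
$J_x(0,r)\le re^{-(x\wedge\gamma)r}$, Lemma~\ref{lem:flow} shows that $I(x)$ is
finite. It decreases to $0$ as $x\to\infty$. We have
$|K_z(a,r)|\le K_{\Re z}(0,r)$, so the $k$-th term of \eqref{eq:v} is at most
$I(\Re z)^k/k!$ in modulus, and
\begin{equation}\label{eq:vbound}
\sup_{a\ge0}|v_z(a)-1|\le e^{I(\Re z)}-1 .
\end{equation}
The same domination shows that $D$ is analytic on $\HH$, that $z\mapsto v_z$ is
continuous for the supremum norm, and that $v_z(a)\to1$ as $a\to\infty$. Moreover
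$v_z(a)=1-\int_a^\infty K_z(a,r)v_z(r)\dd r$, and differentiation gives
\begin{equation}\label{eq:vprime}
v_z'(a)=\beta\gamma\,\frac{e^{(z-\gamma)a}}{m(a)}
\int_a^\infty m(r)u(r)e^{-zr}v_z(r)\dd r .
\end{equation}
Define $\nu_z(a)=e^{-za}u(a)v_z(a)$ and $\mu_z=\int_0^\infty\nu_z(a)G_a\dd a$.
Then $|\mu_z(n)|\le Cq_*^n$, so all pairings with functions of $\B$ below
converge absolutely.

\begin{lemma}\label{lem:mu}
For $z\in\HH$ we have $\mu_z\LL=z\mu_z-D(z)\delta_1$. Furthermore
$\mu_z(n)\sim c(z)\,n^{-\alpha(z)}q_*^n$, with $\alpha(z)=(z+\theta m_*)/\kappa$
and $c(z)\ne0$.
\end{lemma}

\begin{proof}
By \eqref{eq:vprime} and Lemma~\ref{lem:flow},
\[
\nu_z'(a)=-(z+\theta m(a))\nu_z(a)+\gamma q'(a)\int_a^\infty m(r)\nu_z(r)\dd r .
\]
Lemma~\ref{lem:geo}, an integration by parts and Fubini's theorem then give
\[
\mu_z\LL=-\nu_z(0)G_0+\int_0^\infty\Big(-\nu_z'(a)-\theta m(a)\nu_z(a)
+\gamma q'(a)\int_a^\infty m\nu_z\Big)G_a\dd a=-D(z)\delta_1+z\mu_z .
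\]
For the tail, the substitution $y=ne^{-\kappa a}$ gives
\[
\frac{n^{\alpha(z)}\mu_z(n)}{q_*^{n-1}}=\frac1\kappa\int_0^n
\frac{e^{\theta m_*a}u(a)v_z(a)}{m(a)}
\Big(\frac{q(a)}{q_*}\Big)^{n-1}y^{\alpha(z)-1}\dd y .
\]
By Lemma~\ref{lem:flow}, for $n\ge2$ the integrand is dominated by
$Ce^{-cy}y^{\Re\alpha(z)-1}$. The right side therefore tends to
$c_0c_1^{-\alpha(z)}\Gamma(\alpha(z))/(\kappa m_*)\ne0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:eigen}}

\begin{proof}
\textit{Step 1: A zero with a positive eigenvector.}
Call a real number $x\in\HH$ \emph{good} if $v_x\ge0$. In that case $v_x$ is
strictly increasing with limit $1$, by \eqref{eq:vprime}. Integrating
\eqref{eq:vprime} over $[0,1]$ gives
\[
v_x(1)\ge v_x(1)-v_x(0)\ge v_x(1)\,\beta\gamma
\int_0^1\frac{e^{(x-\gamma)a}}{m(a)}\dd a\int_1^\infty m(r)u(r)e^{-xr}\dd r .
\]
Here $v_x(1)>0$, and the last integral tends to infinity as
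$x\downarrow-\theta m_*$. So no $x$ close to $-\theta m_*$ is good. On the other
hand, the set of good numbers is closed, and it contains all large $x$ by
\eqref{eq:vbound}. Let $x_0\in\HH$ be the smallest number such that every
$x\ge x_0$ is good. Then $D(x_0)=0$. Indeed, otherwise
$\inf v_{x_0}=D(x_0)>0$, and a whole neighborhood of $x_0$ would be good.

\smallskip
\textit{Step 2: Identification.}
Pairing Lemma~\ref{lem:mu} with $h$ gives
\[
D(z)h(1)=(z-\lambda)\br{\mu_z,h},\qquad z\in\HH .
\]
As $\br{\mu_{x_0},h}>0$, we get $x_0=\lambda$ and $D'(\lambda)>0$.

Let $z$ be any zero of $D$. For $f\in\B$,
$\frac{\mathrm d}{\mathrm dt}\br{\mu_z,M_tf}=\br{\mu_z,\LL M_tf}=z\br{\mu_z,M_tf}$.
Hence $\mu_zM_t=e^{zt}\mu_z$, and (F3) yields
\[
e^{(z-\lambda)t}\mu_z(k)=\br{\mu_z,h}\pi(k)+O(e^{-\omega t}).
\]
For $z=\lambda$, this shows that $\pi$ is proportional to $\mu_\lambda$, and
\eqref{eq:pi} follows from Lemma~\ref{lem:mu}. For $z\neq\lambda$ we have
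$\br{\mu_z,h}=0$ and $\mu_z\ne0$, so $\Re z\le\lambda-\omega$.
\end{proof}

\section{Strong and $L^p$ convergences}\label{sec:LLN}

In this section $\lambda>0$. We write $f_{\le N}(\bt)=f(\bt)\Ind{|\bt|\le N}$ and
$f_{>N}=f-f_{\le N}$. Let $Z_t(n)$ be the number of clusters of size $n$ in
$\ZZ_t$. By (F1), $\E\br{\ZZ_t,f}=\sum_n\E[Z_t(n)]\,\E f(T_n)$ for $f\ge0$.

\subsection{Moment estimates}

The mean profile at time $t$ is comparable to its limit up to sizes of order
$e^{\kappa t}$, and is much smaller beyond.

\begin{lemma}\label{lem:profile}
For all $t\ge0$ and $n\ge1$,
\[
c\,\Ind{n\le e^{\kappa(t-4)}}\le\frac{\E Z_t(n)}{e^{\lambda t}\pi_\ZZ(n)}
\le C\exp(-cne^{-\kappa t}).
\]
\end{lemma}

\begin{proof}
Classify the active clusters by the number $k$ of second children in their
ancestral line. This gives
\[
M_t=\sum_{k\ge0}\int_{0<s_1<\dots<s_k<t}P_{s_1}AP_{s_2-s_1}\cdots AP_{t-s_k}
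\dd s_1\cdots\dd s_k=P_t+\int_0^tM_sAP_{t-s}\dd s .
\]
By Lemma~\ref{lem:geo}, $M_t(1,\cdot)$ is therefore a positive mixture of the
laws $G_a$ with $a\le t$. Hence $M_t(1,n+1)\le q(t)M_t(1,n)$. Using
\eqref{eq:basic} and \eqref{eq:pi},
\[
M_t(1,n)\le q(t)^{\lfloor n/2\rfloor}M_t(1,\lceil n/2\rceil)
\le Ce^{\lambda t}\pi(n)\big(q(t)/q_*\big)^{\lfloor n/2\rfloor}.
\]
With Lemma~\ref{lem:flow}, this is the upper bound for $\XX$.

Since $A(2,1)=\gamma$, we also have, for $t\ge1$,
\[
M_t(1,n)\ge\gamma\int_1^tM_s(1,2)P_{t-s}(1,n)\dd s
\ge ce^{\lambda t}\int_0^{t-1}e^{-\lambda a}u(a)G_a(n)\dd a .
\]
If $n\le e^{\kappa(t-3)}$, the range of integration contains the interval
$\kappa^{-1}\log n+[1,2]$. On it the integrand is at least $cn^{-\alpha}q_*^n$,
by Lemma~\ref{lem:flow}. So $M_t(1,n)\ge ce^{\lambda t}\pi(n)$ for these $n$.

For $\YY$, we use $\E Z_t(n)=\theta n\int_0^tM_s(1,n)\dd s$, and we restrict the
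integral to $[t-1,t]$ for the lower bound.
\end{proof}

Let $V_r(n)=r^n$. For $f\ge0$, let $e_k(\ZZ_t,f)$ be the sum of
$f(\CC_1)\cdots f(\CC_k)$ over all ordered $k$-tuples of distinct clusters of
$\ZZ_t$.

\begin{lemma}\label{lem:fact}
Let $k\ge1$ and $1<r<r'<1/q_*$. Then
$F_k(t,n):=\E_{\delta_n}e_k(\ZZ_t,V_r)\le Ce^{k\lambda t}V_{r'}(n)$.
\end{lemma}

\begin{proof}
Put $x=r/(r-1)$, so that $1/r=1-1/x$ and $x>m_*$. The sequence
$n\sum_{j<n}b_jr^{j-n}$ is bounded, so \eqref{eq:series} gives
\[
\LL V_r(n)\le\Big(n\,\frac{w(x)}{x-1}+C\Big)V_r(n).
\]
As $w(x)<0$, the function $\LL V_r$ is bounded above. Apply Dynkin's formula up
to the time when the total size reaches a given level, and then Fatou's lemma. We
obtain
\begin{equation}\label{eq:exp}
M_tV_r\le V_r+C\int_0^tM_s1\dd s\le Ce^{\lambda t}V_r\qquad(1<r<1/q_*).
\end{equation}
This settles $k=1$ for $\XX$. It also does for $\YY$, where
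$F_1(t,\cdot)=\theta\int_0^tM_s([x]V_r)\dd s$ and $[x]V_r\le CV_{r'}$.

For $k\ge2$, decompose a tuple at the fragmentation of its most recent common
ancestor, as in \cite[Lemma 4.3]{BGY}. This gives
$F_k(t,\cdot)=\int_0^tM_s\psi_{t-s}\dd s$, with
\[
\psi_s(n)=\gamma n\sum_{j<n}b_j\sum_{i=1}^{k-1}\binom kiF_i(s,j)F_{k-i}(s,n-j).
\]
The induction hypothesis, applied with some $r''\in(r,r')$, gives
$\psi_s\le Ce^{k\lambda s}[x]V_{r''}\le Ce^{k\lambda s}V_{r'}$. We conclude by
\eqref{eq:exp}.
\end{proof}

\subsection{Convergence in $L^p$}

\begin{proof}[Proof of Theorem~\ref{thm:LLN} (ii) and (iii)]
\textit{Step 1: Bounded functions and $L^1$.}
Let $f\ge0$. Summing over one cluster at a time gives
$e_k(\ZZ_t,f)\ge\big(\br{\ZZ_t,f}-(k-1)\max_{\CC\in\ZZ_t}f(\CC)\big)_+^k$. Thus,
for every integer $k\ge p\ge1$,
\begin{equation}\label{eq:norm}
\|\br{\ZZ_t,f}\|_{L^p}\le(k-1)\big(\E\br{\ZZ_t,f^p}\big)^{1/p}
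+\big(\E\, e_k(\ZZ_t,f)\big)^{1/k}.
\end{equation}
By Lemma~\ref{lem:fact}, $e^{-\lambda t}|\ZZ_t|$ is then bounded in every $L^p$.
Together with (F4), this shows that $W$ has all moments and that \eqref{eq:LLN}
holds in every $L^p$ for bounded $f$.

By Lemma~\ref{lem:profile},
$e^{-\lambda t}\E\br{\ZZ_t,f_{>N}}\le C\br{\Pi_\ZZ,f_{>N}}$. This proves
sufficiency in (ii). If $\br{\Pi_\ZZ,f}=\infty$, comparison with $f_{\le N}$
shows that $e^{-\lambda t}\br{\ZZ_t,f}\to\infty$ a.s.\ on survival.

\smallskip
\textit{Step 2: Reformulation of \eqref{eq:Lp}.}
Let $\Sigma(N)$ be the left side of \eqref{eq:Lp}, for real $N\ge0$, and let
$\delta=(p-1)\lambda/\kappa$. Lemma~\ref{lem:profile} gives
\[
ce^{-\delta\kappa t}\,\Sigma(e^{\kappa(t-4)})\le e^{-p\lambda t}\E\br{\ZZ_t,f^p}
\le Ce^{-\delta\kappa t}\int_0^\infty\Sigma(ye^{\kappa t})e^{-cy}\dd y .
\]
By dominated convergence, \eqref{eq:Lp} is therefore equivalent to
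\begin{equation}\label{eq:diag}
e^{-p\lambda t}\E\br{\ZZ_t,f^p}\longrightarrow0 .
\end{equation}

\smallskip
\textit{Step 3: Sufficiency.}
Assume \eqref{eq:Lp} and fix $r\in(q_*^{-1/p},q_*^{-1})$. Jensen's inequality
gives $\E f(T_n)\le(\Sigma(n)/\pi_\ZZ(n))^{1/p}$. By \eqref{eq:pi},
$\eps_N:=\sup_{n>N}r^{-n}\E f(T_n)$ tends to $0$. In particular
$\br{\Pi_\ZZ,f}<\infty$. By (F1),
$\E\,e_k(\ZZ_t,f_{>N})\le\eps_N^kF_k(t,1)$. Now \eqref{eq:norm}, \eqref{eq:diag}
and Lemma~\ref{lem:fact} yield
\[
\limsup_{t\to\infty}\|e^{-\lambda t}\br{\ZZ_t,f_{>N}}\|_{L^p}\le C\eps_N .
\]
Step 1 applies to $f_{\le N}$, and we let $N\to\infty$.

\smallskip
\textit{Step 4: Necessity.}
Assume convergence in $L^p$. By Step 1, $\br{\Pi_\ZZ,f}<\infty$ and
\eqref{eq:LLN} holds in $L^p$ for $f_{>N}$. We have
$\br{\ZZ_t,f_{>N}^p}\le\br{\ZZ_t,f_{>N}}^p$ and
$\E\br{\ZZ_t,f_{\le N}^p}=O(e^{\lambda t})$. So the upper limit of the quantity
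in \eqref{eq:diag} is at most $\E[W^p]\br{\Pi_\ZZ,f_{>N}}^p$, which tends to $0$
as $N\to\infty$.
\end{proof}

\subsection{Almost sure convergence}

We cut the genealogy at clusters of size one, a stopping line mentioned in
\cite[Section 8.2]{BGY}. This produces a Crump--Mode--Jagers process. We
enumerate its individuals by birth time, as in \cite{Ner}, and use a truncation
in the spirit of \cite{AH}.

Call \emph{seed} the initial cluster and every cluster of size one created by a
fragmentation. The \emph{life} of a seed is the evolution of this cluster and of
its descendants, each line being stopped when it produces a new seed. Every
active or isolated cluster belongs to exactly one life. Let
$0=\sigma_1\le\sigma_2\le\cdots$ be the birth times of the seeds, with ties
broken by a fixed rule, and with $\sigma_k=\infty$ if there are fewer than $k$
seeds. By the branching property, we may construct the process from an i.i.d.\
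sequence of lives, giving the $k$-th life to the $k$-th seed. If $\GG_k$ is
generated by the first $k$ lives, then $\sigma_k$ is $\GG_{k-1}$-measurable.

Let $S_t=\#\{k:\sigma_k\le t\}$. Each fragmentation adds one cluster and at most
two seeds, so $X_t(1)\le S_t\le2(|\XX_t|+|\YY_t|)$. By (F4), almost surely,
\begin{equation}\label{eq:seeds}
\Lambda:=\sup_{t\ge0}e^{-\lambda t}S_t<\infty,\qquad
e^{-\lambda\sigma_k}\le\frac\Lambda k,\qquad
\inf_kke^{-\lambda\sigma_k}>0\ \text{ on }\{\tau=\infty\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:LLN} (i)]
Write $\|f\|_*=\sum_\bt\Pi_\XX(\bt)|\bt||f(\bt)|$. In Steps 1 and 2 we assume
$\|f\|_*<\infty$ and, without loss of generality, $f\ge0$.

\smallskip
\textit{Step 1: The contribution of one life.}
Let $\chi(s)$ be the sum of $f(\bt)$ over all entrances of an active cluster of
the life into a state $\bt$, up to age $s$. We count the initial singleton, but
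not the new seeds, and we set $\chi(s)=0$ for $s<0$. Then $\chi$ is
non-decreasing and
\begin{equation}\label{eq:dom}
\br{\XX_t,f}+\br{\YY_t,f}\le\sum_k\chi_k(t-\sigma_k).
\end{equation}
We claim that $U:=\int_{[0,\infty)}e^{-\lambda s}\dd\chi(s)$ satisfies
$\E U\le C\|f\|_*$, with $C$ independent of $f$.

Let $\ell_\bt(s)$ be the mean number of active clusters of the life in state
$\bt$ at age $s$. Each entrance into $\bt$ is followed by an exponential holding
time with rate at most $(\beta+\theta+\gamma)|\bt|$. Hence
\[
\E U\le\sum_\bt f(\bt)\big(\lambda+(\beta+\theta+\gamma)|\bt|\big)
\int_0^\infty e^{-\lambda s}\ell_\bt(s)\dd s .
\]
At time $s\ge1$, seeds are born at mean rate at least
$\gamma M_s(1,2)\ge ce^{\lambda s}$. So, by \eqref{eq:basic},
\[
Ce^{\lambda t}\,\Pi_\XX(\bt)\ge\E\br{\XX_t,\mathbf 1_{\{\bt\}}}
\ge c\int_1^te^{\lambda s}\ell_\bt(t-s)\dd s .
\]
Dividing by $e^{\lambda t}$ and letting $t\to\infty$ gives
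$\int_0^\infty e^{-\lambda s}\ell_\bt(s)\dd s\le C\,\Pi_\XX(\bt)$, and the claim
follows.

\smallskip
\textit{Step 2: Truncation.}
Fix $L>0$. For integers $t\ge1$ define
\[
\xi_{k,t}=e^{-\lambda t}\chi_k(t-\sigma_k)\Ind{U_k\le k}\Ind{e^{-\lambda\sigma_k}\le L/k}.
\]
For every real $\sigma$ we have
$\sum_{t\in\mathbb Z}e^{-\lambda(t-\sigma)}\chi(t-\sigma)\le U/(1-e^{-\lambda})$.
Therefore $\sum_t\xi_{k,t}\le CLk^{-1}U_k\Ind{U_k\le k}$. By orthogonality of
martingale differences,
\[
\sum_t\E\Big[\Big(\sum_k\big(\xi_{k,t}-\E[\xi_{k,t}|\GG_{k-1}]\big)\Big)^2\Big]
\le CL^2\sum_k\frac{\E[U^2\Ind{U\le k}]}{k^2}\le CL^2\,\E U<\infty .
\]
So the inner sum tends to $0$ almost surely as $t\to\infty$. With
$\bar\chi=\E\chi$, we also have
\[
\sum_k\E[\xi_{k,t}|\GG_{k-1}]\le e^{-\lambda t}\sum_k\bar\chi(t-\sigma_k)
=e^{-\lambda t}\int_{[0,t]}S_{t-s}\dd\bar\chi(s)\le\Lambda\,\E U .
\]
On $\{\Lambda\le L\}$, the second indicator in $\xi_{k,t}$ equals one. The first
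equals one for all but finitely many $k$, because $\E U<\infty$. For each fixed
$k$, $e^{-\lambda t}\chi_k(t-\sigma_k)\to0$, because $U_k<\infty$. We now let
$L\to\infty$, and pass to real $t$ by the monotonicity of the right side of
\eqref{eq:dom}. This gives
\[
\limsup_{t\to\infty}e^{-\lambda t}\br{\ZZ_t,f}\le e^\lambda\Lambda\,\E U
\le C\Lambda\|f\|_*\qquad\text{a.s.}
\]
Apply this bound to $f_{>N}$ and (F4) to $f_{\le N}$. Letting $N\to\infty$ proves
\eqref{eq:LLN}.

\smallskip
\textit{Step 3: Divergence.}
Let now $f$ be real with $\|f\|_*=\infty$. Follow the cluster containing the
vertex of a seed until it is isolated, at age $\zeta$ and in state $\CC$. Put
$H'=e^{-\lambda\zeta}|f(\CC)|$. By (F1), Lemma~\ref{lem:geo}, and \eqref{eq:pi}
with $v_\lambda\le1$,
\[
\E H'=\sum_n\theta n\,\E|f(T_n)|\int_0^\infty e^{-\lambda a}u(a)G_a(n)\dd a
\ge c\|f\|_*=\infty .
\]
Let $H=H'$ if this cluster is isolated before returning to size one, and $H=0$
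otherwise. Then $H$ is a function of the life of the seed. The probability of a
return is at most $\beta/(\beta+\theta)$. Summing over the number of returns
gives $\E H'\le(1+\beta/\theta)\E H$, so $\E H=\infty$.

The second Borel--Cantelli lemma gives $\limsup_kH_k/k=\infty$ a.s. By
\eqref{eq:seeds}, $\limsup_ke^{-\lambda\sigma_k}H_k=\infty$ on survival. When
$H_k>0$, the process $e^{-\lambda t}\br{\ZZ_t,f}$ has a jump of modulus
$e^{-\lambda\sigma_k}H_k$ at time $\sigma_k+\zeta_k$. These times tend to
infinity, which completes the proof.
\end{proof}

\section{Characterization of the fluctuations}\label{sec:CLT}

\subsection{Spectrum of the semigroup}

In this subsection functions are complex valued.

\begin{lemma}\label{lem:spec}
Let $p\ge1$.
\begin{itemize}
\item[(i)] The operator $M_1$ is compact on $\B_p$.
\item[(ii)] A point $z\in\HH$ is a zero of $D$ if and only if $\LL f=zf$ has a
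nonzero solution in $\B_p$.
\item[(iii)] Assume that $\lambda>0$ is the only zero of $D$ in
$\{\Re z\ge\lambda/2\}$. Then there is $\rho\in(0,\lambda/2)$ such that
$\|M_tf\|_{\B_p}\le Ce^{\rho t}\|f\|_{\B_p}$ whenever $\br{\pi,f}=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By (F2), $\theta\int_0^1M_s[x^{p+1}]\dd s\le C[x^p]$, and
$M_1[x^{p+1}]\le CM_s[x^{p+1}]$ for $s\le1$. So $M_1[x^{p+1}]\le C[x^p]$. Hence
$M_1$ is within $C/N$, in operator norm, of the finite rank operator
$f\mapsto M_1f_{\le N}$.

(ii) If $\LL f=zf$ and $f\neq0$, then $f(1)\ne0$, while Lemma~\ref{lem:mu} gives
$D(z)f(1)=0$. Conversely, let $D(z)=0$, so that $\mu_zM_t=e^{zt}\mu_z$. By the
Riesz theory of compact operators, there is $k\ge1$ such that $\B_p$ is the
direct sum of the finite-dimensional kernel $E$ of $(M_1-e^z)^k$ and of the range
of this operator. The nonzero functional $\mu_z$ vanishes on the range, hence not
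on $E$. On $E$, $(M_t)$ is a continuous matrix semigroup with generator $\LL$,
and $\mu_z|_E$ is a left eigenvector for $z$. So $E$ contains a right eigenvector
for $z$.

(iii) The subspace $\{\br{\pi,f}=0\}$ is closed and invariant. It suffices to
show that the spectral radius of $M_1$ on it is smaller than $e^{\lambda/2}$. If
not, $M_1$ has there an eigenvalue of modulus at least $e^{\lambda/2}$. Its
eigenspace is finite-dimensional and invariant under $(M_t)$. It thus contains
some $f\ne0$ with $\LL f=zf$ and $\Re z\ge\lambda/2$. By (ii), $z=\lambda$. So
$f$ is a multiple of $h$, which contradicts $\br{\pi,f}=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:CLT}}

For $f\in\B$ and $k\in\{2,4\}$, set
\[
\VV_kf(n)=\beta n|f(n+1)-f(n)|^k+\theta n|f(n)|^k
+\gamma n\sum_{j<n}b_j|f(j)+f(n-j)-f(n)|^k .
\]
Then $\VV_kf\le C\|f\|_{\B_p}^k[x^{kp+1}]$. The sum of the $k$-th absolute powers
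of the jumps of $\br{X_s,f}$ has compensator $\int\br{X_s,\VV_kf}\dd s$. The
total size is dominated by a Yule process, so the local martingales below are
martingales with all moments finite.

We use the martingale central limit theorem in the following form
\cite[Chapter 5]{LS}. Consider a sequence of square integrable martingales
started from $0$. Suppose that their terminal predictable brackets converge in
probability to a constant $\sigma^2$, and that the compensators of the sums of
fourth powers of their jumps converge in probability to $0$. Then their terminal
values converge in law to $\mathcal N(0,\sigma^2)$.

\begin{proof}[Proof of Theorem~\ref{thm:CLT}]
\textit{Step 1: The Gaussian case.}
Assume that $\lambda$ is the only zero in $\{\Re z\ge\lambda/2\}$. Let
$f\in\B_p$ be real. Subtracting a constant, we assume $\br{\pi,f}=0$. Put
$f_r=M_rf$. By Lemma~\ref{lem:spec} and \eqref{eq:basic},
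\begin{equation}\label{eq:Vk}
\E\br{X_s,\VV_kf_r}\le Ce^{\lambda s+k\rho r}.
\end{equation}
The process $N_s=e^{-\lambda t/2}\br{X_s,f_{t-s}}$, $s\le t$, is a martingale, and
\[
\E N_{t/2}^2\le Ce^{(2\rho-\lambda)t}+C\int_{t/2}^te^{(2\rho-\lambda)r}\dd r
\longrightarrow0 .
\]
The increment of its bracket over $[t/2,t]$ is
\[
\int_0^{t/2}e^{-\lambda r}\,e^{-\lambda(t-r)}\br{X_{t-r},\VV_2f_r}\dd r
\longrightarrow\sigma^2W,\qquad
\sigma^2:=\int_0^\infty e^{-\lambda r}\br{\pi,\VV_2f_r}\dd r .
\]
This convergence holds in $L^1$, by (F4), \eqref{eq:Vk} and dominated
convergence. The sum of the fourth powers of the jumps has mean at most
$Ce^{-\lambda t}\int_0^te^{(4\rho-\lambda)r}\dd r$, which tends to $0$.

Let $W_s=e^{-\lambda s}\br{X_s,h}$, so that $W_s\to W$. Under
$\P[\,\cdot\,|\,\tau>t/2]$, the martingale $(N_s-N_{t/2})/\sqrt{W_{t/2}}$,
$s\in[t/2,t]$, satisfies the hypotheses above. This conditional law converges in
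total variation to $\P[\,\cdot\,|\,\tau=\infty]$, and
$|\XX_t|\sim e^{\lambda t}W_{t/2}$ on survival. So $\br{X_t,f}/\sqrt{|\XX_t|}$
converges in law to $\mathcal N(0,\sigma^2)$, given survival.

\smallskip
\textit{Step 2: The other cases.}
Let $z\ne\lambda$ be a zero with $\Re z\ge\lambda/2$. By Lemma~\ref{lem:spec},
there is $f\in\B_1$ with $\LL f=zf$ and $f(1)=1$. Pairing with $\pi$ gives
$\br{\pi,f}=0$. The martingale $N_t=e^{-zt}\br{X_t,f}$ has mean $1$, and
\[
\E|N_t|^2=1+\int_0^te^{-2s\Re z}M_s(\VV_2f)(1)\dd s .
\]
If $\Re z>\lambda/2$, it is bounded in $L^2$ by \eqref{eq:basic}. It then
converges a.s.\ and in $L^2$ to a variable with mean $1$.

If $\Re z=\lambda/2$, then $\E|N_t|^2\ge ct$, by \eqref{eq:basic} and
$\VV_2f(1)\ge\theta$. The bracket of $N$ has $L^2$ norm $O(t)$ by (F4), and the
sum of the fourth powers of its jumps has bounded mean. Burkholder's inequality
gives $\E|N_t|^4=O(t^2)$. By the Paley--Zygmund inequality,
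$\P[|N_t|^2\ge ct]\ge c$ for large $t$.

On extinction, $N_t$ is eventually zero. So in both cases
$e^{-\lambda t/2}\br{X_t,f}$ is not tight given survival. The central limit
theorem thus fails for the real part or the imaginary part of $f$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:regimes}}

The function $\theta mu=-u'$ is a probability density. Let $\xi_1,\xi_2,\dots$ be
independent with this density, and let $\xi_0=0$. Then
\begin{equation}\label{eq:Dprob}
D(z)=1+\sum_{k\ge1}\Big(-\frac{\beta\gamma}\theta\Big)^k
\E\Big[\Ind{\xi_1<\dots<\xi_k}\prod_{i=1}^kJ_z(\xi_{i-1},\xi_i)\Big].
\end{equation}

\begin{proof}[Proof of (i)]
The function $e^{-\gamma s}/m(s)$ is decreasing and at most $1$. An integration
by parts gives $|J_z(a,r)|\le2/|z|$ for $\Re z\ge0$. By \eqref{eq:Dprob},
$|D(z)-1|\le\exp(2\beta\gamma/(\theta|z|))-1$. So the zeros in $\{\Re z\ge0\}$
are bounded, locally uniformly in the parameters.

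Take supercritical parameters converging to a critical point
$(\beta,\theta,\gamma)$. Their functions $D_i$ converge to $D$ locally uniformly
on $\{\Re z>-\theta/2\}$. This follows by dominated convergence, from the bounds
$u(r)\le e^{-\theta r}$ and $m\le1+\beta/\theta$, which hold for all parameters.
Suppose that each $D_i$ has a zero $z_i\ne\lambda_i$ with $\Re z_i\ge0$. By
Theorem~\ref{thm:eigen}, the only zero of $D$ in $\{\Re z\ge0\}$ is $0$, and it
is simple. Hence $z_i\to0$ and $\lambda_i\to0$, which contradicts Hurwitz's
theorem. We conclude by Theorem~\ref{thm:CLT}.
\end{proof}

\begin{proof}[Proof of (ii)]
Dividing the three rates by $\beta$ divides the zeros of $D$ by $\beta$. We may
thus work with the parameters $(1,\eps,\eta\eps)$, where $\eta=\gamma/\theta>1$
is fixed and $\eps\to0$. Put $T=\log(1/\eps)$.

\smallskip
\textit{Step 1: The isolation time is concentrated.}
Let $\delta=\eta\eps\log(1+1/\eps)$, which tends to $0$. The function $x=1/m$
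satisfies $x'=-xw(m)$, so $-x\le x'\le-(1-\delta)x+\eps$. For $\delta\le1/2$ we get
\begin{equation}\label{eq:mbounds}
e^{-s}\le1/m(s)\le e^{-(1-\delta)s}+2\eps .
\end{equation}
Thus $\eps m(s)\le\eps e^s$ for all $s$, and $\eps m(s)\ge1/3$ for
$s\ge T/(1-\delta)$. Since $\P[\xi_1>r]=\exp(-\eps\int_0^rm)$, it follows that
$\xi_1/T\to1$ in probability.

\smallskip
\textit{Step 2: The limit of $D$.}
Let $z=\zeta/T$ with $\Re\zeta>0$. By \eqref{eq:mbounds},
\[
|J_z(a,r)|\le2e^{-a/2}+\min(2\eps r,2/\eta)\le4 .
\]
Hence the $k$-th term of \eqref{eq:Dprob} is at most $(4\eta)^k/k!$ in modulus.
By Step 1, $\Ind{\xi_1<\xi_2}J_z(\xi_1,\xi_2)\to0$ in probability. For fixed $a$,
on $\{\xi_1>a\}$,
\[
J_z(0,\xi_1)=e^{-\zeta\xi_1/T}\int_0^a\frac{e^{(z-\eta\eps)s}}{m(s)}\dd s+J_z(a,\xi_1).
\]
Letting $\eps\to0$ and then $a\to\infty$ shows that
$J_z(0,\xi_1)\to e^{-\zeta}$ in probability. By dominated convergence,
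\[
D(\zeta/T)\longrightarrow1-\eta e^{-\zeta},
\]
and the convergence is locally uniform by Vitali's theorem. Hurwitz's theorem
provides the announced zeros.

\smallskip
\textit{Step 3: The position of $\lambda$.}
For $\zeta_0=\log(2\eta)$, Step 2 gives
$I(\zeta_0/T)=\eta\,\E J_{\zeta_0/T}(0,\xi_1)\to1/2<\log2$. By
\eqref{eq:vbound}, $D$ has no zero in $[\zeta_0/T,\infty)$ for small $\eps$. The
function $1-\eta e^{-\zeta}$ is negative on $(0,\log\eta)$ and positive on
$(\log\eta,\zeta_0]$. As $\lambda$ is the largest real zero of $D$, we get
$\lambda T\to\log\eta$. It remains to return to the original time scale, where
$T=\log(\beta/\theta)\sim\log\beta$.
\end{proof}

\section{Complementary results and open questions}\label{sec:comp}

\subsection{The two ends of the critical surface}

For $\theta<\beta$, the model is supercritical exactly when $\gamma$ exceeds a
critical value $\gamma_c(\beta,\theta)$, and
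$\gamma_c\ge\theta/(2^{1-\theta/\beta}-1)$; see \cite[Propositions 6.1 and
6.2]{BGY}. By Theorem~\ref{thm:R}, $\gamma_c$ is the solution of $R=1$.

\begin{proposition}
For fixed $\beta$, we have $\gamma_c\sim\theta$ as $\theta\downarrow0$, and
$\gamma_c\sim2\beta^2/(\beta-\theta)$ as $\theta\uparrow\beta$.
\end{proposition}

\begin{proof}
The first claim follows from the above lower bound and from
Theorem~\ref{thm:regimes} (ii), after rescaling time. For the second, let $y_n$
be the probability that the root cluster, started from size $n$, is isolated
before reaching size one. Then $g(2)=(1-y_2)g(1)$, and
$R-1=\beta g(2)-\theta g(1)$ by \eqref{eq:key}. So $R=1$ means
$y_2=1-\theta/\beta$. Conditioning on the first jump gives
$y_2=(2\theta+2\beta y_3)/(2\theta+2\beta+\gamma)$. As $\theta\uparrow\beta$, the
lower bound gives $\gamma_c\to\infty$, hence $y_3\to0$ and
$y_2\sim2\beta/\gamma_c$.
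\end{proof}

\subsection{Untraceable infections}

It is suggested in \cite[Section 1]{BGY} to combine the GFI process with the
model of \cite{Ber}. Let each active vertex also create, at rate $\beta'$, a new
active vertex joined to no other.

\begin{proposition}
The combined process survives with positive probability if and only if
$R':=(1+\beta'/\beta)R>1$, where $R$ is given by \eqref{eq:R}.
\end{proposition}

\begin{proof}
By \eqref{eq:Lphi}, \eqref{eq:key} and the monotonicity of $\varphi$, we have
$\theta\varphi(n)\le C+\gamma\sum_{j<n}b_j\varphi(j)$. Since $\sum_jb_j=1$, the
discrete Gr\"onwall lemma shows that $\varphi$ is bounded. In the combined
process, $\br{X_t,\varphi}$ therefore has bounded jumps. They occur at rate at
most $C\br{X_t,[x]}$, and the drift is
\[
(R-1+\beta'\varphi(1))\br{X_t,[x]}=(R'-1)\br{X_t,[x]}.
\]
If $R'\le1$, then $\br{X_t,\varphi}$ is a non-negative supermartingale and
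converges. Each isolation lowers it by at least $\varphi(1)$, and survival would
produce infinitely many isolations. So extinction is almost sure. If $R'>1$, a
second order expansion shows that $\exp(-\delta\br{X_t,\varphi})$ is a
supermartingale for small $\delta>0$. The extinction probability is then at most
$e^{-\delta\varphi(1)}<1$.
\end{proof}

For $\gamma=0$, \eqref{eq:R} gives $R=\beta/(\beta+\theta)$, and the criterion
becomes $\beta'>\theta$, which is that of \cite{Ber}.

\subsection{Open questions}

The threshold is given by quadratures, whereas $\lambda$ is obtained only as a
zero of the series \eqref{eq:v}. We do not know whether $\lambda$, or the
survival probability, satisfies a simpler equation. We also do not know whether,
for fixed $\gamma>\theta$, the passage from Gaussian to oscillating fluctuations
happens at a single value of $\beta$.

\end{document}
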